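\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vor}{\operatorname{Vor}}

\title{A Short Proof of Truly Subquadratic Diameter for\\ Disks, Squares, and Graphs of Bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng \emph{[FOCS 2025]} showed that the diameter can be computed in truly subquadratic time in unit-disk graphs, square graphs, and sparse graphs of bounded VC-dimension. We give a short proof of their theorem. We keep their combination of low-diameter decompositions and stabbing paths, and replace their geometric machinery with two observations. First, adding a square inside an existing square changes no distance. Second, the boundaries of two unions of disks cross only a linear number of times. We obtain:
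\begin{enumerate}
\item The same $\OO(mn^{1-1/(2d)})$ time bound for $m$-edge graphs of VC-dimension $d$.
\item An $n^{2-1/8+o(1)}$ time bound for axis-aligned squares of any sizes, by the algorithm used for sparse graphs. This bound was known only for unit squares.
\item An $\OO(n^{2-1/16})$ time bound for unit disks, improving on $n^{2-1/18+o(1)}$. The algorithm extends to disks of arbitrary radii, which answers a question of Chan et al.
\end{enumerate}
\end{abstract}

\section{Introduction}

The diameter of an unweighted $n$-vertex graph can be found with $n$ breadth-first searches. If one search takes near-linear time, the total is $\OO(n^2)$.\footnote{We suppress polylogarithmic factors in $\OO(\cdot)$ and factors $n^{o(1)}$ in $O^*(\cdot)$.} The Strong Exponential Time Hypothesis rules out a polynomial improvement for general sparse graphs~\cite{RV13}, so faster algorithms must use structure. Cabello~\cite{Cab19} found one for planar graphs, where the bound now stands at $\OO(n^{3/2})$~\cite{ZP26}. Ducoffe, Habib, and Viennot~\cite{DHV22} handled minor-free graphs through the bounded VC-dimension of their balls.

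Geometric intersection graphs add a difficulty: the input consists of $n$ objects, and there may be too many edges to list. Several types of objects have conditional quadratic lower bounds~\cite{BKKNP22}. The early positive results covered unit squares when the diameter is small~\cite{BKKNP22,DKP24}, and unit disks up to an additive error~\cite{CGL24}. Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCG25} then gave exact, truly subquadratic algorithms for unit disks, squares, and all sparse graphs of bounded VC-dimension. Later work treats line segments and constant diameter~\cite{CCG26}, and pseudo-disks with additive error~\cite{BJL26}.

To our knowledge, the proof in~\cite{CCG25} remains the only proof of their theorem, and its geometric part is long. Squares, unit squares, and unit disks each have their own data structure for covering queries on intervals. Unit disks also require a partition into 36 types, VC-dimension bounds for walks of a given type, a method for converting between vertex orders, and a second algorithm for small pieces of the graph.

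\begin{question}
Can the same running times be proved without this machinery?
\end{question}

\subsection{Main Results on Diameter}

They can. The following theorem implies every bound in~\cite[Theorem~1.1]{CCG25}; see Table~\ref{tab}. As in that paper, the VC-dimension of a graph means its generalized distance VC-dimension (Section~\ref{sec:vc}), and $d$ and $h$ are constants.

\begin{theorem}\label{thm:main}
There are Las Vegas algorithms for the diameter of an $n$-vertex graph $G$ with expected running time
\begin{itemize}
\item $\OO(n^{2-1/16})$ for intersection graphs of unit disks;
\item $O^*(n^{2-1/8})$ for intersection graphs of axis-aligned squares of arbitrary sizes;
\item $\OO(mn^{1-1/(2d)})$ for graphs with $m$ edges and VC-dimension $d$, and $\OO(n^{2-1/(2h-2)})$ for $K_h$-minor-free graphs.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
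\begin{tabular}{r|cc}
graph class & Chan et al.~\cite{CCG25} & this paper\\ \hline
VC-dimension $d$ & $\OO(mn^{1-1/(2d)})$ & same\\
$K_h$-minor-free & $\OO(n^{2-1/(2h-2)})$ & same\\
unit squares & $O^*(n^{2-1/8})$ & same\\
squares & $\OO(n^{2-1/12})$ & $O^*(n^{2-1/8})$\\
unit disks & $O^*(n^{2-1/18})$ & $\OO(n^{2-1/16})$\\
disks & left open & $\OO(n^{2-1/16})$
\end{tabular}
\caption{Expected time to compute the exact diameter.}\label{tab}
\end{table}

We use no lemma of~\cite{CCG25}. Appendices~\ref{app:ldd}--\ref{app:order} prove the decomposition, VC-dimension, and stabbing-path lemmas that we need. Appendix~\ref{app:disks} gives the extension to arbitrary disks, on which Theorem~\ref{thm:main} does not depend.

\subsection{Technical Overview}

\paragraph{Component 1: Growing balls for few rounds.}
This component comes from earlier work. Bounded VC-dimension gives a vertex order in which a typical ball consists of few intervals~\cite{CW89}, and balls can be grown in this compressed form, one radius per round~\cite{DHV22,DKP24}. Chan et al.\ use a low-diameter decomposition to skip all but the last few rounds, by restricting each ball to a region that depends on its piece. We use a complementary form of their idea: each ball is padded with a ball around a nearby separator vertex.

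\paragraph{Component 2: Squares inside squares.}
A round of ball growing takes a union over each neighborhood. For squares, a range tree would do this with few union operations, but the intermediate results need not have few intervals. We arrange the unions so that each intermediate one is taken over the neighborhood of an auxiliary square lying inside an input square. Adding these squares to the graph preserves all distances. The intermediate results are therefore padded balls of a larger graph with the same VC-dimension bound, and the algorithm for sparse graphs applies.

\paragraph{Component 3: Overlaying unions of disks.}
For disks we cut the order into blocks of $\beta$ vertices. The task becomes to decide whether a query disk meets each of $\beta$ given sets of disks. Chan et al.\ use such blocks and ``rainbow'' queries for squares. For unit disks, the queries can be answered by point location in the overlay of $\beta$ unions. This overlay is small, because a crossing of the boundaries of two unions is a vertex of their combined union.

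\section{Preliminaries}

\subsection{Graphs and Low-diameter Decomposition}

We assume that $G=(V,E)$ is connected and $n\ge2$; one BFS detects a disconnected input. For an integer $r$, let $N^r[v]=\{t:\dist(v,t)\le r\}$, which is empty if $r<0$. Write $N[v]=N^1[v]$ and $N^r[A]=\bigcup_{v\in A}N^r[v]$. Geometric objects are closed, and we work in the real RAM model.

A \emph{search structure} is initialized with a set $U\subseteq V$. Given a query vertex $v$, it reports $U\cap N[v]$ and removes these vertices from $U$. Let $T\ge n$ bound the total time to initialize it and to query each vertex at most once. A BFS from any set of sources then takes $O(T)$ time. Appendix~\ref{app:ldd} proves the following form of Awerbuch's decomposition~\cite{Awe85}.

\begin{lemma}\label{lem:ldd}
Let $0<\eps\le1$. In $O(T)$ time we can find an integer $\Delta=O(\eps^{-1}\log n)$, a set $H\subseteq V$ of at most $\eps n+1$ \emph{hubs}, and a hub $\pi(v)$ for each $v\notin H$, such that $\dist(v,\pi(v))\le\Delta$, and $\pi(u)=\pi(v)$ whenever $u,v\notin H$ are adjacent.
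\end{lemma}

\subsection{VC-dimension}\label{sec:vc}

A family of subsets of $V$ has \emph{dimension at most $d$} if any $k$ of its members give the vertices only $O(k^d)$ different membership vectors. (This is the dual shatter dimension.) The unions of two members then also form a family of dimension at most $d$, since membership in $k$ such unions is determined by membership in $2k$ sets.

The \emph{generalized distance VC-dimension} of $G$ is the VC-dimension of the sets
\[
\{(u,r)\in V\times\mathbb Z:\dist(u,t)\le r+j\},\qquad t\in V,\ j\in\mathbb Z.
\]
It is at least $2$, because $\{(u,0),(v,0)\}$ is shattered for any edge $uv$.

Fix a norm on the plane. A \emph{site} $v$ has a center $c_v\in\mathbb R^2$ and a real radius $\rho_v$, which may be negative. Sites $u$ and $v$ \emph{touch} if $\|c_u-c_v\|\le\rho_u+\rho_v$. A \emph{site graph} has a finite multiset of sites as its vertices and joins the pairs that touch. Disk graphs and square graphs are site graphs. The next lemma is proved in Appendix~\ref{app:vc}.

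\begin{lemma}\label{lem:vc}
The family of all balls $N^r[v]$ of a graph has dimension at most
\begin{enumerate}
\item[(a)] $d$, if the graph has generalized distance VC-dimension $d$;
\item[(b)] $h-1$, if the graph is $K_h$-minor-free and $h\ge3$;
\item[(c)] $4$, if the graph is a site graph, connected or not.
\end{enumerate}
\end{lemma}

\subsection{Stabbing Paths}

Given an order of $V$, the \emph{intervals} of a set $X\subseteq V$ are its maximal runs of consecutive vertices. An order with few intervals is called a stabbing path. Appendix~\ref{app:order} shows that one sorting step produces such an order.

\begin{lemma}\label{lem:order}
Let $\cF$ be a list of subsets of $V$, possibly with repetitions, of dimension at most $d$, where $d\ge2$. Draw $\lceil n^{1/d}\rceil$ members independently and uniformly, and sort $V$ lexicographically by membership in them. The expected total number of intervals of the members of $\cF$ is $O(|\cF|\,n^{1-1/d}\log n)$.
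\end{lemma}

\section{Framework for Diameter}\label{sec:framework}

By binary search, it suffices to decide for a given integer $R\in[1,n]$ whether $N^R[v]=V$ for every $v$.

\paragraph{Step 1: Decomposition.}
Apply Lemma~\ref{lem:ldd} with a parameter $\eps\ge1/n$.

\paragraph{Step 2: Distances from hubs.}
Run a BFS from every hub and store the distances. Steps 1 and 2 take $O(\eps nT)$ time.

\paragraph{Step 3: Growing padded balls.}
Let $r_0=\max(0,R-2\Delta)$. For $r_0\le r\le R$, define the \emph{padded ball}
\[
X^r[v]=N^r[v]\cup C[v],\qquad\text{where}\quad
C[v]=\begin{cases}N^{R-\Delta}[\pi(v)]&\text{if }v\notin H,\\ \varnothing&\text{if }v\in H.\end{cases}
\]
The sets $C[v]$, and the padded balls of the hubs, can be read from Step 2. We compute the other padded balls in at most $2\Delta$ rounds by the following lemma, and answer yes if $X^R[v]=V$ for all $v$.

\begin{lemma}\label{lem:pad}
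For every $v\notin H$ we have $X^{r_0}[v]=\{v\}\cup C[v]$, $\,X^R[v]=N^R[v]$, and
\begin{equation}\label{eq:grow}
X^r[v]=\bigcup_{u\in N[v]}X^{r-1}[u]\qquad(r_0<r\le R).
\end{equation}
\end{lemma}

\begin{proof}
Since $\dist(v,\pi(v))\le\Delta$, we have $N^{R-2\Delta}[v]\subseteq C[v]\subseteq N^R[v]$. Together with $N^0[v]=\{v\}$, this gives the first two claims. Equation~\eqref{eq:grow} holds for ordinary balls. Padding adds exactly $C[v]$ to both sides, because $v\in N[v]$ and $C[u]\in\{\varnothing,C[v]\}$ for all $u\in N[v]$.
\end{proof}

It remains to implement Step 3. Our two implementations are correct for every vertex order, so the random choices in Lemma~\ref{lem:order} affect only the running time.

\section{Diameter in Sparse Graphs of Bounded VC-dimension}\label{sec:sparse}

We describe the algorithm in a form that also covers squares. A \emph{circuit} for $G$ is a directed acyclic graph whose nodes are the vertices of $G$, which have no incoming arcs, and some additional \emph{gates}. For a node $g$, let $A_g\subseteq V$ be the set of vertices from which $g$ is reachable; thus $A_v=\{v\}$ for $v\in V$. Each vertex $v$ must have a designated \emph{output gate} $g$ with $A_g=N[v]$. The \emph{size} of the circuit is its number of nodes and arcs. Its \emph{dimension} is that of the family of all sets $N^r[A_g]$.

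\begin{lemma}\label{lem:circuit}
Given a circuit for $G$ of size $M$ and dimension at most $d$, where $d\ge2$, we can compute the diameter in $\OO(Mn^{1-1/(2d)})$ expected time.
\end{lemma}

\begin{proof}
The circuit is a search structure with $T=O(M)$. To query $v$, follow arcs forward from $v$, skipping all gates visited before, and report a vertex of $U$ when its output gate is first visited.

\emph{The order.} Call a node \emph{useful} if it reaches, or is, the output gate of some $v\notin H$. For such a node $g$ we have $A_g\subseteq N[v]$, so its \emph{value} $\bigcup_{u\in A_g}X^r[u]$ at radius $r$ equals $N^r[A_g]$ or $N^r[A_g]\cup C[v]$. For each $r\in[r_0,R]$, put into a list $\cF$ the set $X^r[v]$ for every vertex $v$, and the value of the tail of every arc that enters a useful gate. Then $|\cF|=O(\Delta M)$. Each member is a union of at most two sets of the form $N^{r'}[A_g]$, so $\cF$ has dimension at most $d$.

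Any one member can be listed in $O(M)$ time: find $A_g$ by following arcs backward, run a BFS from $A_g$, and add the padding. Lemma~\ref{lem:order} therefore gives, in $\OO(Mn^{1/d})$ time, an order in which the total number $I$ of intervals of $\cF$ has expectation $\OO(\Delta Mn^{1-1/d})$.

\emph{Growing balls.} We store sets as lists of intervals. For a hub, scan its distances along the order. Two consecutive vertices at distances $a$ and $b$ create an interval endpoint exactly for the radii $r$ with $\min(a,b)\le r<\max(a,b)$. So the lists of all hubs for all $r\in[r_0,R]$ take $O(n|H|+I)$ time to build. For $v\notin H$, the set $C[v]$ is empty or is one of these lists, and inserting $v$ gives $X^{r_0}[v]$.

In each round, compute the values of the useful gates in topological order, by sorting and merging the intervals on their incoming arcs. By~\eqref{eq:grow}, the output gates deliver the padded balls of the next radius. Every list read along an arc has its own entry in $\cF$, so all rounds together take $\OO(\Delta M+I)$ time.

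The expected total is $\OO(\eps nM+Mn^{1/d}+\eps^{-1}Mn^{1-1/d})$. Take $\eps=n^{-1/(2d)}$.
\end{proof}

For an explicitly given graph, use one gate for each vertex $v$, with an arc from every $u\in N[v]$. The size is $O(m)$, and every set $N^r[A_g]$ is a ball. We can thus apply Lemma~\ref{lem:vc}(a) and~(b). A $K_h$-minor-free graph has $O(n)$ edges~\cite{Mad67}, so we obtain the following.

\begin{theorem}\label{thm:sparse}
The diameter can be computed in $\OO(mn^{1-1/(2d)})$ expected time in graphs of VC-dimension $d$, and in $\OO(n^{2-1/(2h-2)})$ expected time in $K_h$-minor-free graphs.
\end{theorem}

\section{Diameter in Square Graphs}

After a rotation by $45^\circ$, a square graph is a site graph for the $\ell_1$ norm. For any site $w$, let $A(w)$ be the set of input sites that touch $w$. We say that $w$ is \emph{inside} $w'$ if $\|c_w-c_{w'}\|\le\rho_{w'}-\rho_w$. By the triangle inequality this relation is transitive, and every site that touches $w$ also touches $w'$.

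\begin{lemma}\label{lem:inside}
Suppose that each gate $g$ of a circuit has $A_g=A(w)$ for some site $w$ inside an input site. Then the circuit has dimension at most $4$.
\end{lemma}

\begin{proof}
Add these sites as new vertices, forming a site graph $G^+$. On any path of $G^+$, a new vertex in the interior can be replaced by an input site that it is inside, without increasing the length. Hence, for $v,t\in V$ and every new vertex $w$,
\[
\dist_{G^+}(v,t)=\dist_G(v,t),\qquad \dist_{G^+}(w,t)=1+\min_{u\in A(w)}\dist_G(u,t).
\]
So every set $N^r[A_g]$ is a ball of $G^+$ restricted to $V$, and Lemma~\ref{lem:vc}(c) applies.
\end{proof}

We place the auxiliary centers using a range tree of large fan-out, much as Steiner points are placed in small Manhattan networks~\cite{GKKS07}.

\begin{lemma}\label{lem:squares}
Every square graph has a circuit of size $n^{1+o(1)}$ that satisfies the hypothesis of Lemma~\ref{lem:inside}. It can be built in $n^{1+o(1)}$ time.
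\end{lemma}

\begin{proof}
Let $x_1<x_2<\cdots$ be the distinct $x$-coordinates of the input centers. Put $k=\lceil\sqrt{\log_2(n+1)}\,\rceil$ and $b=2^k$, so that $b^k>n$. The \emph{level} of an index $i$ is the largest $\ell$ such that $b^\ell$ divides $i$; it is less than $k$. Let $i^-<i<i^+$ be the consecutive multiples of $b^{\ell+1}$ around $i$. The \emph{span} of $i$ is the open interval $(i^-,i^+)$. Its \emph{exits} are those of $i^-$ and $i^+$ that are valid indices. We use two facts.
\begin{enumerate}
\item[(i)] Moving to an exit raises the level. So fewer than $2^k$ sequences of such moves, including the empty one, start at any index.
\item[(ii)] An index lies in the spans of fewer than $b$ indices of each level, hence in fewer than $bk$ spans.
\end{enumerate}
Make the same definitions for the $y$-coordinates $y_1<y_2<\cdots$. The \emph{box} of $(x_i,y_j)$ consists of the input sites whose $x$-index is in the span of $i$ and whose $y$-index is in the span of $j$.

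\emph{Gates.} A site with center $(x_i,y_j)$ has up to four \emph{children}. Each is obtained by replacing $i$ or $j$ by one of its exits, and decreasing the radius by the distance that the center moves. Thus a child is inside its parent. Let $W$ be the set of input sites and all their descendants, and create one gate for each member of $W$. A descendant of an input site is determined by its sequence of $x$-moves and its sequence of $y$-moves, however these are interleaved. So $|W|\le4^kn$ by~(i).

\emph{Arcs.} Sort the members of $W$ with a common center into a \emph{chain} by increasing radius. The gate of $w$ receives an arc from
\begin{enumerate}
\item[(1)] the gate of each child of $w$;
\item[(2)] the gate of the predecessor of $w$ in its chain;
\item[(3)] each vertex $p$ in the box of $c_w$ such that $w$ is the first site of its chain to touch $p$.
\end{enumerate}
There are at most $5|W|$ arcs of the first two kinds, and at most $(bk)^2n$ of the third by~(ii). The size is therefore $O(4^kk^2n)=n^{1+o(1)}$. Sorting and binary search build the circuit with logarithmic overhead. It is acyclic, since the radius strictly increases along every arc between gates.

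\emph{Correctness.} We claim that the vertices that reach the gate of $w$ are exactly those in $A(w)$. The gate of an input site $v$ can then serve as its output gate, as $A(v)=N[v]$.

Every vertex that reaches the gate touches $w$, because the tail of an arc of kind (1) or (2) is inside its head. For the converse we use induction on the radius within the finite set $W$. Let $p$ touch $w$. If $p$ is in the box of $c_w$, it reaches the gate by arcs of kinds (3) and (2). Otherwise, in one of the two coordinates, an exit lies between the indices of $c_w$ and $c_p$, possibly at that of $c_p$. Moving to this exit lowers the radius and the $\ell_1$ distance to $c_p$ by the same amount. So $p$ touches a child of $w$, and reaches its gate by induction.
\end{proof}

We now apply Lemma~\ref{lem:circuit} with $M=n^{1+o(1)}$ and $d=4$.

\begin{theorem}\label{thm:squares}
The diameter of an intersection graph of $n$ axis-aligned squares can be computed in $O^*(n^{2-1/8})$ expected time.
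\end{theorem}

\section{Diameter in Unit-disk Graphs}\label{sec:disks}

\subsection{Geometric Data Structures}

We use two classical results. First, $n$ congruent disks can be preprocessed in $O(n\log n)$ time so that finding a disk that contains a query point, and deleting a disk, take $O(\log n)$ amortized time~\cite{EIK01}. Applied to the disks of doubled radius, this gives a search structure with $T=\OO(n)$. Second, the boundary of a union of $K$ disks has $O(K)$ vertices and arcs, and can be computed in $\OO(K)$ time~\cite{KLPS86}.

\begin{lemma}\label{lem:rainbow}
Let $D_1,\dots,D_\beta$ be sets of at most $K$ unit disks each, and let $Q$ be another set of unit disks. In $\OO(\beta^2K+|Q|)$ time we can find all disks of $Q$ that intersect a member of every $D_t$.
\end{lemma}

\begin{proof}
Let $U_t$ be the union of the disks of $D_t$ with their radii doubled. We want the centers of $Q$ that lie in every $U_t$. Increase the common radius by an infinitesimal amount. This changes no answer, and afterwards no two circles are tangent, no three distinct circles share a point, and no query center is on a circle.

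Compute all the boundaries $\partial U_t$, which have $O(\beta K)$ arcs in total. Arcs on the same circle may overlap. Cut them at all their endpoints, and keep each resulting piece once, recording how many boundaries contain it. If two different circles meet at a point of $\partial U_s\cap\partial U_t$, then that point is in the interior of no disk of either union, so it is a vertex of $U_s\cup U_t$. There are $O(K)$ such points for each pair $s,t$.

The arrangement of the pieces thus has size $O(\beta^2K)$. A plane sweep builds it and locates all query centers in $\OO(\beta^2K+|Q|)$ time. Crossing a piece into its disk raises the number of sets $U_t$ that contain the current point by the recorded count. One traversal of the faces therefore finds those that lie in all $\beta$ unions.
\end{proof}

\subsection{Growing Balls Block by Block}

The $O(\Delta n)$ padded balls are unions of two balls, so they form a family of dimension at most $4$. Each can be listed with one BFS. In $\OO(n^{5/4})$ time, Lemma~\ref{lem:order} gives an order in which their total number $I$ of intervals has expectation $\OO(\Delta n^{7/4})$. Cut this order into $\lceil n/\beta\rceil$ \emph{blocks} of at most $\beta$ consecutive vertices, where $\beta=O(\sqrt n)$ is a parameter.

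Fix a block $S$, and put $Y^r[v]=X^r[v]\cap S$. These sets grow with $r$. At time $r\in[r_0,R]$, call $v$ \emph{empty} if $Y^r[v]=\varnothing$, \emph{full} if $Y^r[v]=S$, and \emph{mixed} otherwise. Call $v$ \emph{active} if it is mixed, or is full for the first time. Let $\mu_r$ and $a_r$ count the mixed and the active vertices at time $r$, and let $\mu(S)=\sum_r\mu_r$. If $v$ is mixed at time $r$, then an interval of $X^r[v]$ has an endpoint in $S$. Hence
\begin{equation}\label{eq:count}
\sum_r a_r\le n+\mu(S)\qquad\text{and}\qquad\sum_S\mu(S)\le2I.
\end{equation}
For each time $r$ we list the active vertices, and we write out $Y^r[v]$ only for the mixed ones. This tells us whether every vertex is full by time $R$.

\paragraph{Initialization.}
The times at which a hub is active, and its sets at these times, follow from its distances to $S$. For every hub $z$, also compute $N^{R-\Delta}[z]\cap S$, and note whether it is $\varnothing$ or $S$. For $v\notin H$, finding $Y^{r_0}[v]=(\{v\}\cup C[v])\cap S$ then takes $O(\beta)$ time if $v$ is mixed or lies in $S$, and $O(1)$ time otherwise. Put the empty non-hubs into a search structure. All this takes $\OO(n+\beta|H|+\beta\mu(S))$ time.

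\paragraph{From time $r-1$ to time $r$.}
Consider a non-hub $v$ that is not full at time $r-1$. By~\eqref{eq:grow}, no vertex of $N[v]$ was full before time $r-1$. So $Y^r[v]$ is the union of $Y^{r-1}[u]$ over the vertices $u\in N[v]$ that are \emph{active} at time $r-1$. Let $F$ be the set of all vertices that are full and active at time $r-1$. For $t\in S$, let $D_t$ be the set of vertices $u$ that are mixed at time $r-1$ and have $t\in Y^{r-1}[u]$.
\begin{enumerate}
\item List the non-hubs that are active at time $r$. They are those that were mixed at time $r-1$, and those that were empty and had an active neighbor. To find the latter, query the search structure with each vertex active at time $r-1$ that has not been queried before. The structure then holds exactly the non-hubs that are empty at time $r$.
\item A listed vertex $v$ is full if and only if $N[v]$ meets $F$ or meets every $D_t$. Test this by applying Lemma~\ref{lem:rainbow} once to the single set $F$, and once to the sets $D_t$.
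\item Every other listed vertex $v$ is mixed, with $Y^r[v]=\{t\in S:N[v]\cap D_t\ne\varnothing\}$. Compute these sets by applying Lemma~\ref{lem:rainbow} to each $D_t$ on its own, with only these mixed vertices as queries.
\end{enumerate}

\paragraph{Time analysis.}
The search structure costs $\OO(n)$ for the whole block. Since $|D_t|\le\mu_{r-1}$, the rest of a round costs
$\OO\bigl(1+a_{r-1}+a_r+\beta^2\mu_{r-1}+\beta\mu_r\bigr)$.
By~\eqref{eq:count}, a block costs $\OO(n+\beta|H|+\beta^2\mu(S))$. Summing over the blocks and adding Steps 1 and 2 of the framework, the expected time is
\[
\OO\bigl(\eps n^2+n^2/\beta+\beta^2\eps^{-1}n^{7/4}\bigr).
\]
Take $\beta=1/\eps=\lceil n^{1/16}\rceil$.

\begin{theorem}\label{thm:unit}
The diameter of an intersection graph of $n$ unit disks can be computed in $\OO(n^{2-1/16})$ expected time.
\end{theorem}

Theorems~\ref{thm:sparse}, \ref{thm:squares}, and~\ref{thm:unit} together prove Theorem~\ref{thm:main}.

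\section{Conclusion and Open Questions}

We have treated only the diameter. Chan et al.\ also obtain results on all eccentricities, distance oracles, and the Wiener index, which we have not reproved. Our proofs suggest two questions.
\begin{itemize}
\item Can the circuit of Lemma~\ref{lem:squares} be given size $\OO(n)$? This would reduce the $n^{o(1)}$ factor for squares to a polylogarithmic one.
\item Can the term $\beta^2K$ in Lemma~\ref{lem:rainbow} be lowered? A bound of $\OO(\beta K+|Q|)$ would give $\OO(n^{2-1/12})$ time for unit disks.
\end{itemize}

\appendix

\section{Low-diameter Decomposition}\label{app:ldd}

\begin{proof}[Proof of Lemma~\ref{lem:ldd}]
Make one vertex a hub and delete it. While vertices remain, start a BFS in the remaining graph, with layers $L_0,L_1,\dots$, and stop at the first $i\ge1$ such that $|L_i|\le\eps|L_0\cup\dots\cup L_{i-1}|$. Declare $L_0\cup\dots\cup L_{i-1}$ a \emph{piece}, add $L_i$ to $H$, and delete both. Every discovered vertex is deleted, so one search structure serves the whole process.

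The stopping rule gives $|H|\le\eps n+1$ and $(1+\eps)^{i-1}\le n$. No edge joins two pieces. As $G$ is connected, every piece has a neighbor in $H$. We find one for each piece by querying all hubs in a new search structure on $V\setminus H$. Let $\pi(v)$ be the hub found for the piece of $v$, and let $\Delta=2\lceil\log_{1+\eps}n\rceil+1$.
\end{proof}

\section{VC-dimension Bounds}\label{app:vc}

Part~(b) of Lemma~\ref{lem:vc} is known~\cite{KZ25}, by an argument that goes back to~\cite{CEV07,BT15}. Part~(c) adapts the crossing argument of~\cite{ACMMSS21,CGL24,DKP24} to sites whose radii may be negative.

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
The Sauer--Shelah lemma~\cite{Sau72} says that a set system of VC-dimension $d$ has $O(k^d)$ traces on any $k$ elements. This gives~(a): the membership vector of $t$ in the balls $N^{r_i}[q_i]$ is the trace of $\{(u,r):\dist(u,t)\le r\}$ on the pairs $(q_i,r_i)$.

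By the same lemma, if the dimension is not at most $h-1$, then some $h$ balls $N^{r_i}[q_i]$ realize all $2^h$ membership vectors. In particular, for each pair $i\ne j$ there is a vertex $t_{ij}$ that lies in balls $i$ and $j$ and in no other. For $h\ge3$, none of these balls contains another, so the centers $q_i$ are distinct. Let $P_{ij}$ be the walk that follows a shortest path from $q_i$ to $t_{ij}$, and then one from $t_{ij}$ to $q_j$.

(b) Put $f_i(v)=\dist(q_i,v)-r_i$. Assign each vertex $v$ to the \emph{cell} $i$ that minimizes $f_i(v)$, breaking ties by index. A step toward $q_i$ lowers $f_i$ by one and every other $f_k$ by at most one. It therefore never leaves cell $i$, so cells are connected. If $v$ is on a shortest path from $q_i$ to $t=t_{ij}$ and $k\ne i,j$, then
\[
f_i(v)=f_i(t)-\dist(v,t)<f_k(t)-\dist(v,t)\le f_k(v).
\]
The same holds with $i$ and $j$ exchanged, so $P_{ij}$ stays in cells $i$ and $j$. Using two different values of $j$ shows that $q_i$ is in cell $i$. Hence $P_{ij}$ contains an edge between cells $i$ and $j$, and the cells form a $K_h$ minor.

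(c) Take $h=5$, and draw every edge as the segment between its two centers. The walks $P_{ij}$ define a continuous map of $K_5$ to the plane. Under any such map, the images of two vertex-disjoint edges meet (van Kampen--Flores; see~\cite[Section~5.1]{Mat03}). So, after renaming, some point $z$ lies on an edge $ab$ of the path from $q_1$ to $t=t_{12}$ and on an edge $a'b'$ of the path from $q_3$ to $t'=t_{34}$. Here $a$ and $a'$ are the ends nearer to $q_1$ and $q_3$.

Put $\sigma(v)=\rho_v-\|c_v-z\|$. Since $z$ is on both segments, $\sigma(a)+\sigma(b)\ge0$ and $\sigma(a')+\sigma(b')\ge0$. By the triangle inequality, any two sites with $\sigma(u)+\sigma(v)\ge0$ touch. So the vertex with the largest $\sigma$ among $a,b,a',b'$ is adjacent or equal to each of them, and $\dist(a,b')+\dist(a',b)\le3$. Exchanging the ends of the two paths gives
\[
\dist(q_1,t')+\dist(q_3,t)\le(r_1-1)+(r_3-1)+3=r_1+r_3+1.
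\]
But $t'$ is outside ball $1$ and $t$ is outside ball $3$, so the left side is at least $r_1+r_3+2$.
\end{proof}

\section{Constructing a Stabbing Path}\label{app:order}

The interval bound is that of Chazelle and Welzl~\cite{CW89}, up to a logarithmic factor. The construction is a variant of the sampling methods in~\cite{DKP24,CCG25}.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $s=\lceil n^{1/d}\rceil$, and let $\delta(u,v)$ be the fraction of members of $\cF$ that contain exactly one of $u$ and $v$. The total number of intervals is at most $|\cF|\bigl(1+\sum\delta(u,v)\bigr)$, where the sum is over consecutive pairs in the order.

With probability at least $1-1/n$, for every $j\in[1,s]$, all pairs that agree on the first $j$ samples have $\delta(u,v)\le3\ln n/j$. Indeed, for each pair it suffices to consider the least $j$ with $\delta(u,v)>3\ln n/j$, and the pair agrees on $j$ samples with probability at most $e^{-j\delta(u,v)}\le n^{-3}$. The failure event adds at most $1$ to the expected sum, so assume that it does not occur.

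Group the consecutive pairs by the length $\ell$ of the common prefix of their membership vectors. At most one pair has $\ell=0$. The pairs with $\ell=s$ contribute $O((n/s)\log n)$. For each power of two $j<s$, a pair with $j\le\ell<\min(2j,s)$ marks a change in the first $\min(2j,s)$ entries of the vector. Vertices that agree on these entries are consecutive, so there are $O(j^d)$ such pairs, and they contribute $O(j^{d-1}\log n)$. The sum is thus $O((n/s+s^{d-1})\log n)=O(n^{1-1/d}\log n)$.
\end{proof}

\section{Data Structures for Arbitrary Disks}\label{app:disks}

Section~\ref{sec:disks} uses equal radii only in the search structure and in Lemma~\ref{lem:rainbow}. We extend both. For a disk $p$, let $\phi_p(x)=\|x-c_p\|-\rho_p$, so that a disk $q$ meets $p$ exactly when $\phi_p(c_q)\le\rho_q$.

Kaplan et al.~\cite{KMRSS20} maintain a set of disks under insertions and deletions, and find the disk $p$ that minimizes $\phi_p(x)$ for a query point $x$, in polylogarithmic amortized expected time per operation. Deleting the minimizer for as long as it meets the query disk gives a search structure with expected cost $T=\OO(n)$.

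\begin{lemma}
Lemma~\ref{lem:rainbow} holds for disks of arbitrary radii.
\end{lemma}

\begin{proof}
We may assume that no $D_t$ is empty. With $f_t=\min_{p\in D_t}\phi_p$, it suffices to evaluate $\max_tf_t$ at the query centers. This is an upper envelope of Voronoi surfaces, and we follow the approach of Huttenlocher, Kedem, and Sharir~\cite{HKS93}, with additive weights. Give each $D_t$ its own copies of its disks, and enlarge all their radii by distinct infinitesimals. No answer changes, and no two functions $\phi_p$ tie at a query center.

The additively weighted Voronoi diagram of $N$ disks has size $O(N)$ and can be computed in $O(N\log N)$ time~\cite{For87}. The cell of $p$, where $\phi_p$ is smallest, is empty or star-shaped about $c_p$, and its edges are straight or hyperbolic. Compute the diagram of $D_s\cup D_t$ for all $s,t$, including $s=t$. Their total size is $O(\beta^2K)$. For $p\in D_t$, let $\Vor_s(p)$ be its cell in the diagram of $D_s\cup D_t$, and put
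\[
Z(p)=\Vor_t(p)\setminus\bigcup_{s\ne t}\Vor_s(p).
\]
A point $x$ without ties lies in $Z(p)$ exactly when $\phi_p(x)=f_t(x)>f_s(x)$ for all $s\ne t$. So the regions $Z(p)$ subdivide the plane, and $\max_sf_s=\phi_p$ on $Z(p)$.

In polar coordinates about $c_p$, each cell $\Vor_s(p)$ is the region below a function of the angle, with the value $\infty$ allowed. A union of such cells is the region below the upper envelope of these functions. The upper envelope of $N$ algebraic arcs of bounded degree has size $\OO(N)$ and can be computed in $\OO(N)$ time~\cite{SA95}. Summing over $p$, all regions $Z(p)$ have total size $\OO(\beta^2K)$ and are found within the same time bound. A plane sweep then locates the query centers.
\end{proof}

The rest of Section~\ref{sec:disks} applies without change.

\begin{theorem}
The diameter of an intersection graph of $n$ disks of arbitrary radii can be computed by a Las Vegas algorithm in $\OO(n^{2-1/16})$ expected time.
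\end{theorem}

\end{document}
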